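\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,bm}
\usepackage{hyperref}

\begin{document}
\title{Exact $W$-type entanglement resource with optimal gap scaling in neutral-atom arrays
with Rydberg-dressed resonant dipole-dipole interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A $W$ state has been proposed as the ground state of a chain of moving, Rydberg-dressed atoms, but only to first order
in the atomic displacements, for nearest-neighbor interactions, and below a critical coupling strength. It is shown here
that one additional microwave field removes these restrictions. At a special (``sweet-spot'') microwave mixing angle, the
$W$ state decouples exactly from atomic motion within the rotating-wave dipolar model. This holds to all orders in the
displacements and the dressing parameter, with the full dipolar tail, for any geometry and motional temperature.
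For chains and planar arrays the $W$ state is proven to be the ground state at every coupling strength and atom number $N$.
In a square array its protecting gap is at least of order $N^{-1/2}$ among single-excitation states and of order $1/N$
among all qubit states. No two-body Hamiltonian of bounded strength per qubit improves on the latter scaling. One global
pulse prepares the state in a time linear in $N$, with an explicit error bound, and this scaling is optimal for
global pulses of bounded area. The sweet-spot condition and the size-independent preparation time of the earlier proposal
are also re-examined and found not to hold.
\end{abstract}

\maketitle

\section{Introduction}
Arrays of Rydberg atoms in optical tweezers combine flexible geometry with strong, long-ranged
interactions~\cite{Browaeys}. Because these interactions depend on distance, they also exert state-dependent forces,
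which entangle the qubits with atomic motion. Recent remedies include special geometries~\cite{You} and motional echo
sequences~\cite{Magro}. State-insensitive dressed interactions have been proposed for cooling a register without
disturbing its qubits~\cite{Belyansky}.

Among the entangled states sought in such arrays, $W$ states~\cite{Duer} stand out for their tolerance of particle loss.
Rydberg blockade creates them if every pair of atoms is blockaded~\cite{Lukin}. Outside that regime, they have been
pursued through frustration in atomic rings~\cite{Catalano} and through numerical optimal
control~\cite{Muratori,SCM}. For qubits at fixed positions, Hamiltonians with $W$ ground states are well
known~\cite{Chen,Bachmann,Apel}. In finite-range chains they necessarily have excitations of energy
$O(N^{-2})$~\cite{Gioia}.

The closest earlier work is that of Stojanovi\'c~\cite{Source}, which adapts an idea developed for superconducting
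circuits~\cite{StojPRL} and is continued in Ref.~\cite{StojPolaron}. There, two couplings between a Rydberg-dressed
excitation and atomic vibrations are made to cancel on a twisted $W$ state at a ``sweet spot.'' The analysis is
perturbative in the dressing, linear in the displacements, and limited to nearest neighbors in a chain. The ground-state
property is found numerically for ten atoms and is lost above a critical coupling.

The present work makes such a cancellation exact by admixing a third Rydberg level with a microwave field. The resulting
$W$ state is the ground state for all system sizes and coupling strengths. The main technical step is an operator inequality
that bounds the Hamiltonian of moving, laser-dressed atoms from below by a static spin Hamiltonian, with a constant
independent of $N$. In two dimensions it yields a gap with the best possible scaling and a preparation time
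linear in $N$. Reference~\cite{Source} reports an $N$-independent gap and preparation time, but it is shown below
that neither holds in its own model.

Several ingredients are borrowed. Microwave control of dipolar interactions is an established
technique~\cite{Gorshkov,Petrosyan,Young}. The static spin Hamiltonian is a long-ranged member of the known family of $W$-state
parent Hamiltonians~\cite{Chen,Bachmann,Apel}. The protection of collective dynamics by exchange interactions is
familiar from spin squeezing and related settings~\cite{Rey,Comparin}. The new results are the exact decoupling from motion,
the nonperturbative gap bound, and the matching upper and lower bounds on the preparation time.

The paper proceeds as follows. Section~\ref{System} specifies the system and the approximations that define the model.
Its Hamiltonian is given in Sec.~\ref{Ham}, for a general mixing angle (Sec.~\ref{Gen}) and at the sweet spot
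(Sec.~\ref{SS}). Section~\ref{Res} treats the ground state (Sec.~\ref{GS}), the gap (Sec.~\ref{Gap}), and the
preparation protocol (Sec.~\ref{Prep}), and then discusses their significance and limitations (Sec.~\ref{Sig}).
Conclusions are drawn in Sec.~\ref{Concl}.

\section{System}\label{System}
The system consists of $N\ge 3$ atoms of mass $m$, held in microtraps whose centers lie in a plane and are at least a
distance $a$ apart. Motion normal to the plane is frozen out. Atom $i$ moves in a disk of radius $\rho<a/2$ around its
trap center, with hard walls (in a chain, the disk may be replaced by an interval). The walls exclude the unphysical
short-distance singularity of the dipolar interaction. Inside its cell the atom feels an arbitrary bounded potential,
which may be anharmonic and may vary between sites, but does not depend on the internal state. The sum of kinetic and
trapping energies is denoted by $H_{\rm mot}$, and $R_{ij}$ is the distance operator of atoms $i$ and $j$.

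Three Rydberg levels $|s\rangle$, $|p\rangle$, $|d\rangle$ are used. They form a ladder of $\sigma^+$ transitions with
respect to the normal of the plane, such as the stretched sublevels of $S_{1/2}$, $P_{3/2}$, and $D_{5/2}$ states. Other
sublevels are shifted out of resonance by a bias field. The resonant dipole-dipole interaction is then
\begin{equation}\label{Vdd}
V_{\rm dd}=-\frac{C_3}{R^3}|sp\rangle\langle ps|-\frac{C_3'}{R^3}|pd\rangle\langle dp|+{\rm H.c.},
\end{equation}
with $C_3,C_3'>0$ for this polarization and geometry~\cite{Young}. A microwave field on the $p$--$d$ transition creates
two dressed states, one of which is retained. The two Rydberg states of interest are
\begin{equation}\label{r01}
|r_0\rangle=\cos\varphi\,|p\rangle+\sin\varphi\,|d\rangle,\qquad |r_1\rangle=|s\rangle .
\end{equation}
The mixing angle $\varphi$ is set by the ratio of the microwave Rabi frequency and detuning. As in Ref.~\cite{Young},
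the microwave splitting is taken to be large enough that the other dressed state can be dropped. As in
Ref.~\cite{Source}, van der Waals terms are neglected. Both approximations are revisited in Sec.~\ref{Sig}.

Following Refs.~\cite{Wuester,Source}, two hyperfine ground states $|g\rangle$ and $|h\rangle$ are laser-coupled to
$|r_0\rangle$ and $|r_1\rangle$, respectively. The beams propagate normal to the plane and have a common Rabi frequency
$\Omega>0$ and detuning $\Delta$. The dressing parameter $\alpha=\Omega/(2\Delta)$ need not be small.

It is useful to write the four levels as a tensor product:
\begin{equation}
|g\rangle=|{\downarrow},0\rangle,\;\; |h\rangle=|{\downarrow},1\rangle,\;\;
|r_0\rangle=|{\uparrow},0\rangle,\;\; |r_1\rangle=|{\uparrow},1\rangle .
\end{equation}
The lasers act only on the first factor. The second factor is the Rydberg-dressed qubit, since the weakly dressed
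states are $(|{\downarrow}\rangle+\alpha|{\uparrow}\rangle)\otimes|0\rangle$ and
$(|{\downarrow}\rangle+\alpha|{\uparrow}\rangle)\otimes|1\rangle$. The first factors of all atoms, together with their
positions, will be called the \emph{carrier}.

The projector on $|{\uparrow}\rangle_i$ is denoted by $\nu_i$, and $T_i$ interchanges $|{\uparrow}\rangle_i$ and
$|{\downarrow}\rangle_i$. For the qubits, $\sigma_i^+=|1\rangle\langle 0|_i$ and $n_i=\sigma_i^+\sigma_i^-$. The
excitation number $Q=\sum_i n_i$ has eigenvalues $q$. With $|\mathbf 0\rangle=|0\ldots0\rangle$ and
$|1_i\rangle=\sigma_i^+|\mathbf 0\rangle$, the target state is
\begin{equation}
|W\rangle=N^{-1/2}\sum_{i=1}^N|1_i\rangle .
\end{equation}

\section{Excitation-motion Hamiltonian}\label{Ham}
A necessary and sufficient condition for $|W\rangle$ to decouple from the carrier is derived first (Sec.~\ref{Gen}).
It is then solved for the mixing angle (Sec.~\ref{SS}).

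\subsection{General case}\label{Gen}
In the rotating frame the Hamiltonian reads
\begin{equation}\label{H}
H=H_{\rm mot}+\hbar\sum_i\Big(\Delta\nu_i-\frac{\Omega}{2}T_i\Big)+\sum_{i<j}\nu_i\nu_jM_{ij}.
\end{equation}
Here $M_{ij}$ is $V_{\rm dd}$ projected onto the states of Eq.~\eqref{r01}. It is diagonal in the two-qubit basis
$|00\rangle$, $|\pm\rangle=(|10\rangle\pm|01\rangle)/\sqrt2$, $|11\rangle$, with eigenvalues
\begin{gather}
U_{00}=-\frac{2C_3'\sin^2\!\varphi\cos^2\!\varphi}{R_{ij}^3},\nonumber\\
U_\pm=\mp\frac{C_3\cos^2\!\varphi}{R_{ij}^3},\qquad U_{11}=0. \label{U}
\end{gather}
Let $H_0$ be obtained from $H$ by replacing each $M_{ij}$ with $U_{00}(R_{ij})$. This operator acts on the carrier alone.
In the state $|W\rangle$, any pair of qubits has components only along $|00\rangle$ and $|+\rangle$. Hence, for any
carrier state $\chi$,
\begin{equation}\label{crit}
(H-H_0)|\chi,W\rangle=\sum_{i<j}\nu_i\nu_j\,\delta(R_{ij})|\chi\rangle\,\frac{|1_i\rangle+|1_j\rangle}{\sqrt N},
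\end{equation}
where $\delta=U_+-U_{00}$. If $\delta\equiv0$, the qubits remain in $|W\rangle$ for every $\chi$. The condition is also
necessary: if only atoms $i$ and $j$ are in Rydberg states, the qubit factor on the right is not parallel to $|W\rangle$.

Without the microwave field ($\varphi=0$), which is the four-level scheme of Ref.~\cite{Source}, the condition fails.
In fact, the cancellation sought there does not occur even at linear order. According to Eqs.~(2) and (3) of that work,
a bond of length $R$ contributes an on-site energy and a hopping amplitude equal to $1/[2(1-z^2)]$ and $z/(1-z^2)$,
times a common constant. Here $z=\zeta(a/R)^3$, and $\zeta$ is the ratio of the dipolar energy to the summed detunings.
The two $z$ derivatives are $z/(1-z^2)^2$ and $(1+z^2)/(1-z^2)^2$. The breathing-mode and Peierls coupling strengths
therefore obey
\begin{equation}
\left|\frac{g_{\rm B}}{g_{\rm P}}\right|=\frac{|\zeta|}{1+\zeta^2}\le\frac12 ,
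\end{equation}
whereas the cancellation requires $g_{\rm B}=g_{\rm P}$. The value $\zeta=(1+\sqrt{13})/6$ reported in
Refs.~\cite{Source,StojPolaron} stems from a factor $3\zeta^2-1$ in $g_{\rm P}$, where differentiation gives $1+\zeta^2$.

\subsection{Special case: sweet-spot mixing angle}\label{SS}
Since $U_{00}$ and $U_+$ follow the same power law, a single adjustment makes them equal at all distances:
\begin{equation}\label{ss}
\sin^2\varphi_{\rm ss}=\frac{C_3}{2C_3'} .
\end{equation}
This requires $C_3'>C_3/2$. The squared angular factors of the stretched $S$--$P$ and $P$--$D$ transitions are $1/3$ and
$2/5$, so it suffices that the second radial matrix element exceed $0.65$ times the first in magnitude.
Equation~\eqref{ss} does not involve the geometry, the traps, or the lasers, and is assumed from now on.

With $C=C_3\cos^2\varphi_{\rm ss}$ and $v(R)=C/R^3$, one has $U_{00}=U_+=-v$ and $U_-=v$. Thus
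\begin{gather}
H=H_0+X,\qquad X=\sum_{i<j}\nu_i\nu_j\,v(R_{ij})\,h_{ij},\label{Hss}\\
h_{ij}=\big(2|-\rangle\langle-|+|11\rangle\langle11|\big)_{ij}.\label{h}
\end{gather}
The operator $X$ is nonnegative and annihilates both $|\mathbf 0\rangle$ and $|W\rangle$. For any carrier density matrix
$\varrho$, the evolution is therefore
\begin{equation}\label{decouple}
\varrho\otimes|W\rangle\langle W|\;\mapsto\;e^{-iH_0t/\hbar}\varrho\,e^{iH_0t/\hbar}\otimes|W\rangle\langle W| .
\end{equation}
The atoms do exert forces on each other, but these forces carry no information about the location of the excitation.
The decoupling holds at any temperature, and persists if the traps, $\Omega$, and $\Delta$ depend on time. It also survives
motion out of the plane, provided that the two lasers impart the same recoil, because all energies in Eq.~\eqref{U} acquire
the same angular factor.

An isotropic Heisenberg interaction~\cite{Scholl} would also leave $|W\rangle$ invariant, but it would not distinguish
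it from the other Dicke states. The second term of Eq.~\eqref{h} does so without affecting Eq.~\eqref{decouple}.

Twisted $W$ states are covered as well. A site-dependent phase of the $h$--$r_1$ laser, constant within each cell, is
absorbed by setting $|{\downarrow},1\rangle_i=e^{i\vartheta_i}|h\rangle_i$. In terms of hyperfine states, $|W\rangle$ then
becomes $N^{-1/2}\sum_ie^{i\vartheta_i}|g\ldots h_i\ldots g\rangle$. Alternating signs give the $\pi$-twisted state of
Ref.~\cite{Source}.

\section{Results and Discussion}\label{Res}
The ground state of Eq.~\eqref{Hss} is determined in Sec.~\ref{GS}, and its gap is evaluated in Sec.~\ref{Gap}.
Section~\ref{Prep} uses this gap to prepare the state, and Sec.~\ref{Sig} compares the outcome with other schemes.
No expansion in the displacements or in $\alpha$ is made.

\subsection{Ground state and its connection to $W$ states}\label{GS}
In the basis of positions and occupations $\nu_i$, the operator $H_0$ is a Schr\"odinger operator with a bounded potential
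and negative off-diagonal elements $-\hbar\Omega/2$. By the Perron--Frobenius theorem~\cite{ReedSimon}, its lowest eigenvalue
$E_0$ is nondegenerate, and the eigenfunction $\Phi$ is positive inside the cells. Since $X\ge0$ and $X|\Phi,W\rangle=0$,
the state $|\Phi,W\rangle$ is a ground state of $H$ for all parameters. There is no critical coupling. A linearized model
lacks this positivity, because its bond strengths can change sign.

To state the gap, let $v_{ij}^-$ and $v_{ij}^+$ be the minimum and maximum of $v(R_{ij})$ over the cells, and set
\begin{equation}
w=\max_i\sum_{j\ne i}v_{ij}^+,\qquad \Lambda=\sum_{i<j}v_{ij}^-h_{ij}.
\end{equation}
Let $\Omega_R=(\Omega^2+\Delta^2)^{1/2}$, and let $P=(1-\Delta/\Omega_R)/2$ be the Rydberg fraction of an isolated dressed
atom. The central result is the operator inequality
\begin{equation}\label{main}
G\equiv H-E_0\ \ge\ \kappa\Lambda,\qquad \kappa=\frac{P^2}{1+2w/(\hbar\Omega_R)} .
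\end{equation}
It holds on the entire Hilbert space, for every $N$, mass, and trap shape. For $\Omega,w/\hbar\ll\Delta$, the constant
$\kappa$ reduces to the factor $\alpha^4$ of perturbative dressing theory~\cite{Wuester}. The proof has three steps.

\emph{Step 1: a pointwise bound on $\Phi$.} Fix an atom $i$ and write $H_0=K+D\nu_i-\hbar\Omega T_i/2$. Here $K$ contains neither
$\nu_i$ nor $T_i$, and
\begin{equation}
D=\hbar\Delta-\sum_{j\neq i}\nu_jv(R_{ij})\in[\hbar\Delta-w,\hbar\Delta].
\end{equation}
The components of $\Phi$ with $\nu_i=0$ and $\nu_i=1$ satisfy
\begin{equation}
(K-E_0)\Phi_\downarrow=\tfrac{\hbar\Omega}{2}\Phi_\uparrow,\quad
(K-E_0+D)\Phi_\uparrow=\tfrac{\hbar\Omega}{2}\Phi_\downarrow .
\end{equation}
For real $x$, let $r_x$ be the positive root of $(\Omega/2)(r_x^{-1}-r_x)=x$. The two equations combine to give
\begin{equation}
\Big(K-E_0+\frac{\hbar\Omega}{2r_x}\Big)(\Phi_\uparrow-r_x\Phi_\downarrow)=(\hbar x-D)\Phi_\uparrow .
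\end{equation}
One has $K\ge E_0$, since $K$ is the compression of $H_0$ to $\nu_i=0$. Moreover, $e^{-sK}$ maps nonnegative functions to
nonnegative functions for $s\ge0$. The inverse of the operator on the left is a convergent Laplace transform of
$e^{-sK}$ and thus has the same property. The choices $x=\Delta$ and $x=\Delta-w/\hbar$ now give
\begin{equation}\label{ratio}
r_\Delta\,\Phi_\downarrow\le\Phi_\uparrow\le r_{\Delta-w/\hbar}\,\Phi_\downarrow
\end{equation}
for all positions and all occupations of the other atoms. The upper bound shows that every atom stays weakly dressed
if $\Delta-w/\hbar\gg\Omega$. Only the lower bound is used below. Writing $r=r_\Delta$, one has $1+r^{-2}=1/P$ and
$P/r=\Omega/(2\Omega_R)$.

\emph{Step 2: ground-state representation.} It suffices to consider smooth states $\Psi$ that vanish near the walls, as
these form a core for the quadratic form of $H$. Write $\Psi=\Phi f$, where $f$ takes values in the qubit Hilbert space.
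Integration by parts and $H_0\Phi=E_0\Phi$ give the standard identity
\begin{gather}
\langle H_0-E_0\rangle_\Psi=\frac{\hbar^2}{2m}\sum_i\int\Phi^2\|\nabla_if\|^2+\sum_i\mathcal D_i,\label{gsr}\\
\mathcal D_i=\frac{\hbar\Omega}{2}\int\Phi_\downarrow\Phi_\uparrow\|f_\uparrow-f_\downarrow\|^2 .\nonumber
\end{gather}
The arrows refer to atom $i$, and integrals include sums over all unspecified occupations. It follows that
$\langle G\rangle\ge\langle X\rangle+\sum_i\mathcal D_i$.

\emph{Step 3: comparison of quadratic forms.} The difficulty is that $X$ acts on a pair only when both atoms are in
Rydberg states. It is overcome by a path argument of the kind used to compare Markov chains~\cite{Diaconis}. Fix a pair
$i,j$ and set $F=h_{ij}^{1/2}f$. Let subscripts denote the values of $(\nu_i,\nu_j)$, with all other variables held fixed.
By Eq.~\eqref{ratio}, the four weights $\Phi^2_{\nu_i\nu_j}$ sum to at most $\Phi_{11}^2/P^2$. Therefore
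\begin{equation}\label{c1}
\int\Phi^2\|F_{11}\|^2\le P^{-2}\langle\nu_i\nu_jh_{ij}\rangle .
\end{equation}
Next, regard the four configurations as the corners of a square. The difference $F_{11}-F_{00}$ is half the sum of the four
edge differences, so its squared norm is at most the sum of their squared norms. In the resulting bound on
$\sum_{\nu_i,\nu_j}\Phi_{\nu_i\nu_j}^2\|F_{\nu_i\nu_j}-F_{11}\|^2$, the edges $10$--$11$ and $00$--$10$ carry the weights
\begin{equation}
\Phi_{10}^2+\Phi_{00}^2\le\frac{\Phi_{10}\Phi_{11}}{Pr},\qquad \Phi_{00}^2\le\frac{\Phi_{00}\Phi_{10}}{Pr},
\end{equation}
respectively. The other two edges follow by symmetry. Using $\|h_{ij}\|=2$ and $4/(Pr\Omega)=2/(P^2\Omega_R)$, one obtains
\begin{equation}\label{c2}
\int\Phi^2\|F-F_{11}\|^2\le\frac{2(\mathcal D_i+\mathcal D_j)}{P^2\hbar\Omega_R}.
\end{equation}
Multiply Eqs.~\eqref{c1} and \eqref{c2} by $v_{ij}^-$ and sum over pairs. Because $\int\Phi^2\|F\|^2=\langle h_{ij}\rangle$,
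the triangle inequality gives
\begin{equation}
P\langle\Lambda\rangle^{1/2}\le\langle X\rangle^{1/2}+\Big(\frac{2w}{\hbar\Omega_R}\sum_i\mathcal D_i\Big)^{1/2}.
\end{equation}
By the Cauchy--Schwarz inequality and Step 2, the square of the right-hand side is at most
$[1+2w/(\hbar\Omega_R)]\langle G\rangle$. This proves Eq.~\eqref{main}.

It remains to bound $\Lambda$, which reduces to a one-particle problem. For $u\in\mathbb C^N$ with mean $\bar u$, put
$\mathcal E(u)=\sum_{i<j}v_{ij}^-|u_i-u_j|^2$. Let $\lambda_1$ and $\lambda$ be the largest constants such that
\begin{equation}\label{lam}
\mathcal E(u)\ge\lambda_1\sum_i|u_i-\bar u|^2,\qquad \mathcal E(u)\ge\lambda\sum_i|u_i-u_j|^2
\end{equation}
for all $u$ and all sites $j$. The mean minimizes the sum of squared deviations, so $\lambda_1\ge\lambda>0$.

For a single-excitation state $\sum_iu_i|1_i\rangle$, one has $\langle\Lambda\rangle=\mathcal E(u)$, and orthogonality to
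$|W\rangle$ means $\bar u=0$. For a normalized state $\psi$ with $q\ge2$, use
$h_{ij}\ge\frac12(\sigma_i^+-\sigma_j^+)(\sigma_i^--\sigma_j^-)$. It implies
\begin{equation}
\langle\Lambda\rangle_\psi\ge\frac12\sum_b\mathcal E(u^b),\qquad u^b_i=\langle b|\sigma_i^-|\psi\rangle,
\end{equation}
where $b$ runs over bit strings with $q-1$ excitations. Each $u^b$ vanishes on the sites occupied in $b$, of which there is
at least one. Thus $\mathcal E(u^b)\ge\lambda\sum_i|u_i^b|^2$, while $\sum_{b,i}|u_i^b|^2=q$. With
$\gamma_1=\kappa\lambda_1$ and $\gamma=\kappa\lambda$, the conclusion is
\begin{equation}\label{sectors}
G\ge\begin{cases}\gamma_1, & q=1,\ \text{qubits orthogonal to }|W\rangle,\\ q\gamma/2, & q\ge2.\end{cases}
\end{equation}
All of these subspaces are invariant under $H$.

Consequently, $|\Phi,W\rangle$ is the unique ground state in the single-excitation sector, which is the sector considered in
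Ref.~\cite{Source}. Its degeneracy with $|\Phi,\mathbf 0\rangle$ is lifted by a uniform qubit detuning. Indeed, by
Eq.~\eqref{sectors} it is the unique ground state of $H-\gamma Q/2$ in the full Hilbert space, and every state whose qubits
are orthogonal to $|W\rangle$ lies at least $\gamma/2$ higher. This detuning depends on $N$, so there is no conflict with the no-go
theorem of Ref.~\cite{Gioia}. Excitations of the carrier alone are not counted in these gaps, as they leave the
$W$ state intact.

\subsection{Size dependence and optimality of the gap}\label{Gap}
Let $v_0=C/(a+2\rho)^3$. For an $L\times L$ square array of period $a$ with open boundaries ($N=L^2$),
\begin{equation}\label{gap2D}
\gamma_1\ge\frac{\kappa v_0}{\sqrt{8N}},\qquad \gamma\ge\frac{2\kappa v_0}{5N}.
\end{equation}
For a chain, $\gamma\ge2\kappa v_0/N^2$. In both cases $w\le9.04\,C/(a-2\rho)^3$, by the convergent dipolar sum over the square
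lattice. Hence $\kappa$ is bounded away from zero as $N\to\infty$.

To derive these bounds, note that $v_{ij}^-\ge v_0/d_{ij}^3$, where $d_{ij}$ is the distance between trap centers in units of
$a$. In a chain, nearest-neighbor bonds give $|u_i-u_j|^2\le|i-j|\,\mathcal E(u)/v_0$. Summing over $i$ yields
$\lambda\ge2v_0/N^2$. In the square array, $d_{ij}\le\sqrt2(L-1)$ and $\sum_{i<j}|u_i-u_j|^2=N\sum_i|u_i-\bar u|^2$, so
\begin{equation}\label{lam1}
\lambda_1\ge\frac{Nv_0}{\sqrt8\,(L-1)^3}.
\end{equation}
This proves the first part of Eq.~\eqref{gap2D}.

For the second part, fix a site $j$. Choose nested squares $B_1=\{j\}\subset B_2\subset\ldots\subset B_L$ within the array,
with $B_\ell$ of side $\ell$. Telescoping the means of $u$ over these squares gives
\begin{equation}
\bar u-u_j=\sum_{\ell=2}^L\ \sum_{i\in B_\ell\setminus B_{\ell-1}}\ \sum_{k\in B_{\ell-1}}\frac{u_i-u_k}{\ell^2(\ell-1)^2}.
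\end{equation}
No pair of sites occurs twice. Level $\ell$ contains $(2\ell-1)(\ell-1)^2$ pairs, each with $d_{ik}\le\sqrt2(\ell-1)$.
The Cauchy--Schwarz inequality, applied as in flow bounds on effective resistances~\cite{Lyons}, yields
\begin{equation}
\frac{v_0|\bar u-u_j|^2}{\mathcal E(u)}\le\sqrt8\sum_{\ell=2}^\infty\frac{(2\ell-1)(\ell-1)}{\ell^4}<2.17 .
\end{equation}
The series converges because of the dipolar tail. Finally,
$\sum_i|u_i-u_j|^2=\sum_i|u_i-\bar u|^2+N|\bar u-u_j|^2$. By Eq.~\eqref{lam1} and $(L-1)^3/L^4\le27/256$, the first term
is at most $0.30N\mathcal E(u)/v_0$. The total is at most $2.5N\mathcal E(u)/v_0$, which completes the proof.

The scaling $1/N$ cannot be improved, as a variant of the Dicke-state argument of Ref.~\cite{Gioia} shows. Consider any
Hamiltonian whose terms involve at most two qubits each and may act on any auxiliary system. Suppose that the norms of
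the two-qubit terms touching each qubit sum to at most $w'$, and that $|\chi,W\rangle$ is a ground state. Let $e_q$ be the
mean energy of $|\chi\rangle$ times the Dicke state with $q$ excitations. The one-qubit marginals of that state are affine
in $q$. Its two-qubit marginals are mixtures of $|00\rangle$, $|+\rangle$, and $|11\rangle$ with the weights
\begin{equation}
\frac{(N-q)(N-q-1)}{N(N-1)},\quad\frac{2q(N-q)}{N(N-1)},\quad\frac{q(q-1)}{N(N-1)} .
\end{equation}
The second difference of this mixture with respect to $q$ has trace norm $8/[N(N-1)]$. The two-qubit terms have total norm
at most $Nw'/2$, so $e_0+e_2-2e_1\le4w'/(N-1)$. Hence
\begin{equation}\label{upper}
\min(e_0,e_2)-e_1\le\frac{2w'}{N-1}.
\end{equation}
This bound applies even to all-to-all couplings. The square array of moving atoms attains it up to an $N$-independent factor.

\subsection{$W$-state preparation protocol}\label{Prep}
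The protocol starts from $|\Phi,\mathbf 0\rangle$, the dressed and motionally cooled array without excitations. This is the
counterpart of the initial state assumed in Ref.~\cite{Source}. The transitions $g$--$h$ and $r_0$--$r_1$ are driven
resonantly with equal amplitudes and phases, uniformly across the array. This adds to $H$ the term
\begin{equation}\label{drive}
H_{\rm d}=\hbar\beta S^++\hbar\beta^*S^-,\qquad S^\pm=N^{-1/2}\sum_i\sigma_i^\pm .
\end{equation}
For constant $\beta>0$ and a duration $\tau=\pi/(2\beta)$, the final state obeys
\begin{equation}\label{err}
\big\||\psi(\tau)\rangle+i|\Phi,W\rangle\big\|\le\frac{8.3\,\hbar}{\gamma\tau},
\end{equation}
with energies measured from $E_0$. The $W$-state infidelity is at most the square of the right-hand side. In the square
array, an infidelity of at most $\epsilon$ is therefore guaranteed by
\begin{equation}\label{tau}
\tau=\frac{21\,\hbar N}{\kappa v_0\sqrt\epsilon}.
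\end{equation}
In a chain, $\tau=4.2\,\hbar N^2/(\kappa v_0\sqrt\epsilon)$ suffices. Equation~\eqref{err} also shows that the carrier
is left in its ground state with probability at least $1-\epsilon$. No condition on the trap frequencies is needed.

For the proof, note that $S^+S^-\le Q$ by the Cauchy--Schwarz inequality, and that $S^-S^+\le Q+1$ since
$[S^-,S^+]=1-2Q/N$. By Eq.~\eqref{sectors}, the two-excitation vector $|\xi\rangle=G^{-1}S^+|\Phi,W\rangle$ exists and has norm
at most $\sqrt2/\gamma$. The trial state
\begin{equation}
|\tilde\psi\rangle=\cos\beta t\,|\Phi,\mathbf 0\rangle-i\sin\beta t\,\big(|\Phi,W\rangle-\hbar\beta|\xi\rangle\big)
\end{equation}
has the correct initial value. Direct substitution gives
\begin{multline}\label{resid}
(i\hbar\partial_t-G-H_{\rm d})|\tilde\psi\rangle\\
=-\hbar^2\beta^2\big[\cos\beta t+i\sin\beta t\,(S^++S^-)\big]|\xi\rangle .
\end{multline}
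The three terms on the right have different excitation numbers, so the norm of their sum is at most
$\hbar^2\beta^2\|\xi\|(1+4\sin^2\beta t)^{1/2}$. The time average of the square root is at most $\sqrt3$. By unitarity,
$\|\psi(\tau)-\tilde\psi(\tau)\|\le(\sqrt3\pi/2)\hbar\beta\|\xi\|$. Adding the distance $\hbar\beta\|\xi\|$ between
$|\tilde\psi(\tau)\rangle$ and $-i|\Phi,W\rangle$ proves Eq.~\eqref{err}.

Distant atoms need not blockade each other here. The exchange interaction delocalizes any two excitations, so they always
spend part of their time close together. This costs them at least the energy $\gamma$.

The linear scaling is optimal among global pulses of bounded area. Let $\beta(t)$ be complex and arbitrary, which also covers
uniform detunings, and let $A(t)=\int_0^t|\beta|\,dt'$. Any pulse that reaches a $W$-state fidelity $\mathcal F>1/2$ satisfies
\begin{equation}\label{lower}
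\tau\ge\Big(\sqrt{\mathcal F}-\frac1{\sqrt2}\Big)^2\frac{\hbar N}{wA(\tau)^4}.
\end{equation}
To see this, observe first that $d\langle Q\rangle/dt\le2|\beta|\langle Q\rangle^{1/2}$, so $\langle Q\rangle\le A^2$.
The drive commutes with $H_0$ and with every projector $|-\rangle\langle-|_{ij}$, which leaves
\begin{equation}
[H_{\rm d},h_{ij}]=\hbar\sqrt{2/N}\,\big(\beta^*|+\rangle\langle11|-\beta|11\rangle\langle+|\big)_{ij}.
\end{equation}
The Cauchy--Schwarz inequality, with $X\le G$ and $|+\rangle\langle+|_{ij}\le n_i+n_j$, then gives
\begin{equation}
\frac{d\langle G\rangle}{dt}\le2|\beta|\Big(\frac{2w}{N}\langle G\rangle\langle Q\rangle\Big)^{1/2}.
\end{equation}
Integrating from $\langle G\rangle=0$ yields $\langle X\rangle\le\langle G\rangle\le wA^4/(2N)$.

Now let $\psi_0$ evolve with $X$ omitted. It equals $\Phi$ times a product of identical qubit states, each excited with
probability $y\le A^2/N$. It has no $|-\rangle$ components, so $\langle X\rangle_{\psi_0}\le Nwy^2/2\le wA^4/(2N)$ as well.
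Since $X\ge0$, it follows that
$\hbar|d\langle\psi_0|\psi\rangle/dt|=|\langle\psi_0|X|\psi\rangle|\le wA^4/(2N)$. Thus
$\|\psi-\psi_0\|^2\le wA(\tau)^4\tau/(\hbar N)$ at the end of the pulse. The fidelity of $\psi_0$ is $Ny(1-y)^{N-1}\le1/2$,
and Eq.~\eqref{lower} follows from the triangle inequality.

A similar comparison rules out the size-independent protocol of Ref.~\cite{Source}, even if its sweet spot is granted.
Consider a ring with even $N$. In the frame rotating with the drive, Eqs.~(8) and (9) of that work become
\begin{equation}
H'=\sum_iJ_i(\sigma_i^++\sigma_{i+1}^+)(\sigma_i^-+\sigma_{i+1}^-)+\hbar\omega_{\rm b}\sum_ib_i^\dagger b_i,
\end{equation}
where, in its notation, $J_i=|t_e|+g\hbar\omega_{\rm b}(b_{i+1}^\dagger+b_{i+1}-b_i^\dagger-b_i)$. In the rotating-wave
approximation used there, the staggered drive alone produces a product state $\psi_0$ without bosons and without
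$|+\rangle$ components on any bond. Hence $H'\psi_0=2\sum_iJ_in_in_{i+1}\psi_0$, and
\begin{equation}
\|H'\psi_0\|^2\le4\langle J_i^2\rangle(3Ny^2+N^2y^4)=O(1/N).
\end{equation}
At fixed pulse duration, the true state therefore approaches $\psi_0$ as $N\to\infty$. The fidelity tends to $A^2e^{-A^2}$,
which is about $0.21$ for the proposed area $A=\pi/2$. The reported gap $\hbar\omega_{\rm b}$ also fails for large $N$. The
bare Bloch state with quasimomentum $\pi-2\pi/N$ has a mean energy only $4|t_e|\sin^2(\pi/N)$ above the twisted $W$ state.

\subsection{Significance for quantum-information processing and limitations}\label{Sig}
Conventional blockade requires a collective Rabi frequency below the interaction shift of distant pairs~\cite{Lukin}. In a
planar array of fixed period, this leads to times of order $N^{3/2}$ for dipolar interactions and $N^3$ for van der Waals
interactions. It also leaves $|W\rangle$ degenerate with all other single-excitation states. The present scheme needs a time
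of order $N$ and removes that degeneracy. For chains, its proven $N^2$ scaling may be compared with the fit $N^{2.08}$ obtained
by optimal control of static Heisenberg chains with up to nine qubits~\cite{SCM}. Faster preparation is possible with other
resources, such as engineered local couplings~\cite{Romeiro} or measurements with feedforward~\cite{Piroli}.
Equation~\eqref{lower} does not apply to those protocols.

Three limitations should be kept in mind. First, the results are exact for Eq.~\eqref{H}. Van der Waals interactions and the
discarded microwave-dressed state add terms of order $R^{-6}$. By Eq.~\eqref{crit}, shifts of the four pair energies spoil the
decoupling only through the mismatch $\delta$. If $|\delta(R)|\le\eta v(R)$, the mismatch term has norm at most $q\eta w$ in the
$q$-excitation sector. Including it in Eq.~\eqref{resid} adds at most $\eta w\tau(1+2\sqrt2\hbar\beta/\gamma)/\hbar$ to the
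bound in Eq.~\eqref{err}. A tolerance $\eta\ll\hbar/(w\tau)$ is thus sufficient, and it tightens as $1/N$. Microwave dressing
can also tune van der Waals coefficients~\cite{Young}, but no species-specific calculation is attempted here.

Second, Eq.~\eqref{decouple} holds at any temperature, but Eq.~\eqref{err} assumes a carrier in its ground state. If a thermal
carrier has ground-state population $p_0$, the guaranteed fidelity is $p_0(1-\epsilon)$.

Third, radiative decay is not included. For a Rydberg decay rate $\Gamma$, the probability of a decay during the pulse is
roughly $NP\Gamma\tau\propto N^2/P$. This favors strong dressing during preparation and limits the attainable size. It also
grows faster with $N$ than in dipolar blockade, where only one atom is excited. Polar molecules offer much longer lifetimes.
Their three lowest stretched rotational states obey Eq.~\eqref{Vdd} with $C_3'/C_3=6/5$, so that $\sin^2\varphi_{\rm ss}=5/12$.
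No optical dressing is then needed. With $\nu_i\equiv1$ one has $X\ge\Lambda$ directly, and in state-insensitive traps the
gap and preparation bounds hold with $\kappa=1$.

\section{Summary and Conclusions}\label{Concl}
A microwave field tuned to the mixing angle of Eq.~\eqref{ss} decouples the $W$ state of Rydberg-dressed qubits from atomic
motion. Within the rotating-wave dipolar model the decoupling is exact, and the $W$ state is the ground state for all atom
numbers and coupling strengths. In a square array its gap has the optimal order $1/N$. A single global pulse prepares it in
a time of order $N$, which is optimal at bounded pulse area.

Two questions remain open. One is whether a comparable preparation bound holds for a thermal carrier, without the factor
$p_0$. The other is whether global pulses of large area, which Eq.~\eqref{lower} constrains only weakly, can achieve a
sublinear preparation time in the presence of atomic motion.

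\end{document}
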